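\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathscr{F}}

\begin{document}

\title[A short proof of exponential growth]
{A short proof of exponential growth for a class of linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukushima and Yoshida proved that, in a general class of lattice growth
models, survival forces the mass to grow exponentially along some open path.
We give a short proof of their theorem, with a constant at least as large
as theirs. The path is a limit of lexicographically first open paths, and
its growth rate is estimated by the strong law of large numbers for
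i.i.d.\ variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
We study populations on $\Z^d$ whose configuration is multiplied, at each
time step, by a fresh random matrix. Such models are discrete time relatives
of the linear systems in~\cite[Chapter~IX]{Lig85}. The number of open paths
in oriented percolation is the basic example, and many others can be found
in~\cite{Yos08}. Fukushima and Yoshida~\cite{FY12} showed under mild
conditions that a surviving population grows exponentially along a single
open path. More is now known for independent percolation: the growth rate
exists~\cite{GGM17}, and the number of maximal paths is exponentially large
even in the subcritical phase~\cite{DKNPS20}. The theorem of~\cite{FY12},
however, needs neither spatial independence nor finite range, and we know of
no other proof in that generality.

The original proof builds an auxiliary trajectory by a five-rule
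backtracking algorithm, establishes its consistency by induction, and turns
it into an open path by interpolation. It then shows that a sequence of good
events is stationary and mixing, in order to apply the ergodic theorem.
In this paper we simply take the lexicographically first open path of each
length, for an order which puts large matrix entries first. Consistency is
then immediate from minimality, and there is nothing to interpolate. The good
events have i.i.d.\ gaps, so that the classical strong law replaces
stationarity, mixing and the ergodic theorem.

\subsection{Setting and main results}
Put $\N=\{0,1,\ldots\}$ and $\N^*=\{1,2,\ldots\}$, and let $o$ be the origin
of $\Z^d$. Consider a random matrix $B=(B_{x,y})_{x,y\in\Z^d}$ with entries in
$\{0\}\cup[1,\infty]$ whose law is invariant under the shifts
$B\mapsto(B_{x+z,y+z})_{x,y\in\Z^d}$, $z\in\Z^d$.
(The entries are finite in~\cite{FY12}. We admit the value $\infty$, with
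$0\cdot\infty=0$, so as to cover matrix products.)
Given independent copies $B_1,B_2,\ldots$ of $B$, the mass at $(n,x)$ and the
total mass at time $n$ are defined by
\begin{equation}\label{evol}
 M_{0,x}=1_{\{x=o\}},\qquad
 M_{n,x}=\sum_{y\in\Z^d}M_{n-1,y}B_{n,y,x},\qquad
 |M_n|=\sum_{x\in\Z^d}M_{n,x}.
\end{equation}
The bond from $(n-1,x)$ to $(n,y)$ is {\it open} if $B_{n,x,y}\ge1$. A finite
or infinite sequence of sites $\{\Gamma(n)\}$ is an {\it open path} if all the
bonds from $(n-1,\Gamma(n-1))$ to $(n,\Gamma(n))$ are open. The survival event
and its probability are
\[
 S=\{|M_n|\ge1\text{ for all }n\in\N\},\qquad \theta=P(S),
\]
and for $\delta>0$ we set
\[
 p_\delta(B)=P(B_{o,x}\ge1+\delta\text{ for some }x\in\Z^d).
\]

\begin{thm}\label{main}
Let $\delta>0$ be such that $\theta p_\delta(B)>0$. Then, almost surely on
$S$, there is a random open path $\{\Gamma(n)\}_{n\in\N}$ with $\Gamma(0)=o$
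and
\begin{equation}\label{growth}
 \liminf_{n\to\infty}\frac1n\log|M_n|
 \ge\liminf_{n\to\infty}\frac1n\log M_{n,\Gamma(n)}
 \ge\theta p_\delta(B)\log(1+\delta).
\end{equation}
\end{thm}

As in~\cite{FY12}, grouping several time steps gives a version which is also
useful for matrices with entries in $\{0,1\}$.

\begin{cor}\label{iteration}
Let $\delta>0$ and $m\in\N^*$ be such that
$\theta p_\delta(B_1\cdots B_m)>0$. Then the conclusion of
Theorem~\ref{main} holds with $p_\delta(B)$ replaced by
$m^{-1}p_\delta(B_1\cdots B_m)$.
\end{cor}

\begin{rem}
Theorem~\ref{main} contains the main result of~\cite{FY12}, Theorem~1.2 there.
That result is stated in terms of
\[
 c_\delta(B)=\theta\sup_{x\in\Z^d}P(B_{o,x}\ge1+\delta).
\]
Assuming $c_\delta(B)>0$, it gives the lower bound $c_\delta(B)\log(1+\delta)$
for the total mass and, for each $\epsilon\in(0,\delta)$, the lower bound
$c_{\delta-\epsilon}(B)\log(1+\delta-\epsilon)$ along an open path. Since
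\[
 \theta p_{\delta-\epsilon}(B)\ge c_{\delta-\epsilon}(B)\ge c_\delta(B)>0
 \qquad(0\le\epsilon<\delta),
\]
both bounds follow from Theorem~\ref{main} with $\delta-\epsilon$ in place of
$\delta$. The statement about the path now includes $\epsilon=0$, whether or
not the supremum is attained.
\end{rem}

\begin{rem}
Several ideas below come from earlier work. Counting the heavy bonds which
lead to a surviving point is the strategy of~\cite{FY12}, and
Proposition~\ref{concat}(a) plays the role of their Proposition~2.1.
Regeneration at surviving points is due to Kuczek~\cite{Kuc89}; Foss and
Zachary~\cite{FZ13} give a general treatment of such times. Ordered families
of paths were used by Neuhauser~\cite{Neu92} for the contact process.
The construction closest to ours is that of Birkner, \v{C}ern\'y,
Depperschmidt and Gantert~\cite[Section~2]{BCDG13}. They order the neighbours
of each site of independent oriented percolation at random, and regenerate
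when the endpoint of the first path survives. Their control of the
regeneration times uses the FKG inequality and an exponential estimate for
finite clusters, which our assumptions do not provide. What we add is to order
the bonds by heaviness and to regenerate only after a heavy bond. The
elementary bound~\eqref{mean} then gives both the finiteness of the
regeneration times and the constant in~\eqref{growth}.
No result of these papers is used in the proof.
\end{rem}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{iteration}}

The plan is as follows. We select an open path $\gamma_n$ of each length $n$,
and call $n$ good if $\gamma_n$ ends with a heavy bond at a point from which
the process survives. At a good time, $\gamma_n$ is shared by all the longer
selected paths. These paths therefore determine an infinite one, and it
remains to count the good times.

Fix $\delta$ as in Theorem~\ref{main} and write $p=p_\delta(B)$. The bond from
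$(n-1,x)$ to $(n,y)$ is {\it heavy} if $B_{n,x,y}\ge1+\delta$. We work on the
space of sequences $\omega=\{B_n\}_{n\in\N^*}$ and put
$\cF_n=\sigma[B_1,\ldots,B_n]$. By~\eqref{evol}, the event
$S_n=\{|M_n|\ge1\}$ occurs exactly when some open path with $n$ bonds starts
from $(0,o)$. Thus $S_n\downarrow S$.

\subsection{Construction of the paths}
Fix an enumeration of $\Z^d$. We rank the open bonds leaving a given point by
placing the heavy ones before all the others, and by following the enumeration
of the displacement $y-x$ within each of the two classes. Two open paths with
the same starting point and length are compared at the first bond where they
differ. On $S_n$, let
\[
 \gamma_n=\text{the first open path of length $n$ starting from $(0,o)$}.
\]
It exists because the ranking is a well-order: among the open paths of length
$n$, minimize the first bond, then the second, and so on. It is also
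$\cF_n$-measurable, since only countably many paths are compared.

For $\omega\in S_n$, the environment seen from the endpoint $v=\gamma_n(n)$ is
\[
 T_n\omega=\{(B_{n+k,v+x,v+y})_{x,y\in\Z^d}\}_{k\in\N^*}.
\]
We abbreviate $\{\omega\in S_n:T_n\omega\in C\}$ to $\{T_n\in C\}$.

\begin{prop}\label{concat}
Let $m,n\in\N$.
\begin{enumerate}
\item[(a)] On $\{T_m\in S_n\}$, the path $\gamma_{m+n}(\omega)$ consists of
$\gamma_m(\omega)$ followed by the translate of $\gamma_n(T_m\omega)$.
In particular, $T_{m+n}\omega=T_nT_m\omega$.
\item[(b)] If $A\in\cF_m$ and $A\subset S_m$, then
$P(A\cap\{T_m\in C\})=P(A)P(C)$ for every event $C$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The concatenation is an open path of length $m+n$. By the minimality of
$\gamma_m(\omega)$, it precedes every competitor which does not begin with
$\gamma_m(\omega)$. It precedes the remaining competitors by the minimality of
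$\gamma_n(T_m\omega)$, because the ranking commutes with translations.

(b) For each $v\in\Z^d$, the environment seen from $(m,v)$ has law $P$ and is
independent of $A\cap\{\gamma_m(m)=v\}\in\cF_m$. Sum over $v$.
\end{proof}

\subsection{Law of large numbers for good times}
For $n\in\N^*$, define
\[
 H_n=S_n\cap\{\text{the last bond of $\gamma_n$ is heavy}\},\qquad
 G_n=H_n\cap\{T_n\in S\}.
\]
Note that $H_n\in\cF_n$ and $G_n\subset S$. We call $n$ {\it good} if $G_n$
occurs, and let $N_n$ be the number of good times in $\{1,\ldots,n\}$.
Theorem~\ref{main} is an immediate consequence of the next two propositions.

\begin{prop}\label{good}
If there are infinitely many good times, then there is an infinite open path
$\Gamma$ from $(0,o)$ such that $M_{n,\Gamma(n)}\ge(1+\delta)^{N_n}$ for all
$n$.
\end{prop}

\begin{proof}
If $m$ is good, then $\gamma_n$ extends $\gamma_m$ for all $n\ge m$ by
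Proposition~\ref{concat}(a). Hence the paths $\gamma_m$ with $m$ good are
nested. Their union $\Gamma$ is an infinite open path, and its $m$-th bond is
heavy whenever $m$ is good. Now~\eqref{evol} gives
\[
 M_{n,\Gamma(n)}\ge\prod_{m=1}^nB_{m,\Gamma(m-1),\Gamma(m)}
 \ge(1+\delta)^{N_n}.\qedhere
\]
\end{proof}

\begin{prop}\label{LLN}
Under $Q=P(\,\cdot\mid S)$, the ratio $N_n/n$ converges almost surely to a
constant which is at least $\theta p$.
\end{prop}

\begin{proof}
Since heavy bonds are ranked first, $P(H_1)=p$. Proposition~\ref{concat}(a)
shows that $H_n\supset\{T_{n-1}\in H_1\}$. Using Proposition~\ref{concat}(b)
twice, we get
\begin{equation}\label{mean}
 Q(G_n)=P(G_n)/\theta=P(H_n)\ge P(S_{n-1})\,p\ge\theta p.
\end{equation}
Thus $E_Q[N_n/n]\ge\theta p$. By bounded convergence, it only remains to show
that $N_n/n$ converges $Q$-almost surely to a constant.

Let $\tau_1,\tau_2,\ldots$ be the good times in increasing order, with
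$\tau_k=\infty$ if there are fewer than $k$ of them. For $\omega\in G_n$, the
other good times are described as follows.
\begin{enumerate}
\item[(i)] A time $n+m>n$ is good for $\omega$ if and only if $m$ is good for
$T_n\omega$.
\item[(ii)] A time $m<n$ is good if and only if $H_m$ occurs and $\gamma_n$
extends $\gamma_m$.
\end{enumerate}
Both (i) and the ``only if'' part of (ii) follow from
Proposition~\ref{concat}(a). For the ``if'' part, $\gamma_n$ joins the endpoint
of $\gamma_m$ to its own endpoint, from which arbitrarily long open paths
start; hence $T_m\omega\in S$.

By (ii), we have $\{\tau_1=n\}=D_n\cap\{T_n\in S\}$, where
\[
 D_n=H_n\setminus\bigcup_{1\le m<n}
 \bigl(H_m\cap\{\gamma_n\text{ extends }\gamma_m\}\bigr)\in\cF_n.
\]
For $n_1,\ldots,n_k\in\N^*$, let $C(n_1,\ldots,n_k)$ be the event that $S$
occurs and $\tau_j=n_1+\cdots+n_j$ for $1\le j\le k$; for $k=0$ this is just
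$S$. Then (i) yields
\[
 C(n_1,\ldots,n_k)=D_{n_1}\cap\{T_{n_1}\in C(n_2,\ldots,n_k)\}.
\]
Applying Proposition~\ref{concat}(b) $k$ times and dividing by $\theta$, we
find
\begin{equation}\label{product}
 Q(C(n_1,\ldots,n_k))=P(D_{n_1})\cdots P(D_{n_k}).
\end{equation}
These probabilities determine the law of $\{\tau_k\}_{k\in\N^*}$, since those
involving the value $\infty$ are obtained from them by subtraction. So under
$Q$ the $\tau_k$ are distributed as the partial sums of independent copies of
$\tau_1$, a variable with values in $\N^*\cup\{\infty\}$.

By the strong law of large numbers for nonnegative variables,
$\tau_k/k\to\mu=E_Q[\tau_1]\in[1,\infty]$ almost surely under $Q$. It follows
that $N_n/n\to1/\mu$, where $1/\infty=0$. Indeed, if all $\tau_k$ are finite,
we use $\tau_{N_n}\le n<\tau_{N_n+1}$. Otherwise $N_n$ is bounded and
$\mu=\infty$.
\end{proof}

\subsection{Proof of Corollary~\ref{iteration}}
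\begin{proof}
We follow the deduction in~\cite{FY12}. The matrices
$B_{m(n-1)+1}\cdots B_{mn}$, $n\in\N^*$, are i.i.d., shift invariant in law,
and have entries in $\{0\}\cup[1,\infty]$. They generate the process
$\{M_{mn}\}_{n\in\N}$, whose survival event is again $S$. Let $\Gamma'$ be the
path which Theorem~\ref{main} provides for this process. Each bond of
$\Gamma'$ can be replaced by $m$ consecutive open bonds of the original model.
This produces an open path $\Gamma$ with $\Gamma(mn)=\Gamma'(n)$. Since
$M_{n,\Gamma(n)}$ is nondecreasing in $n$ by~\eqref{evol}, the bound along the
multiples of $m$ extends to all times.
\end{proof}

\section{An application}
The lower bounds on growth in~\cite[Section~3]{FY12}, for linear stochastic
evolutions and their continuous time analogues, are deduced there from the two
statements just proved. We recall the simplest case.

Let $\{\eta_{n,y}\}$ be independent Bernoulli variables with parameter $q$,
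and let $B_{n,x,y}=\eta_{n,y}1_{\{|x-y|=1\}}$. Then $|M_n|$ counts the open
paths of length $n$ from the origin in oriented site percolation. Fix a
neighbour $e$ of $o$. If $\eta_{1,e}=\eta_{1,-e}=\eta_{2,o}=1$, then
$(B_1B_2)_{o,o}\ge2$, and therefore $p_1(B_1B_2)\ge q^3$. When $\theta>0$,
Corollary~\ref{iteration} gives
\[
 \liminf_{n\to\infty}\frac1n\log|M_n|\ge\frac{\theta q^3}{2}\log2>0
 \qquad\text{almost surely on }S.
\]

\end{document}
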